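\documentclass[a4paper,12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\F}{\mathbb F_p}
\newcommand{\Do}{\mathsf D_{\mathrm o}}
\newcommand{\LL}{\mathsf L}
\newcommand{\bd}{\boldsymbol{\cdot}}

\title{The ordered Davenport constant and the Loewy length of finite
$p$-groups: a disproof of Dimitrov's conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a finite $p$-group. The ordered Davenport constant $\Do(G)$ is
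the least length at which a sequence over $G$ must have a nonempty
subsequence whose product, taken in the given order, is the identity.
Dimitrov [\emph{On the strong Davenport constant of nonabelian finite
$p$-groups}, Math. Balkanica 2004] proved that $\Do(G)$ is at most the Loewy
length $\LL(G)$ of $\F[G]$, and conjectured that
$\Do(G)=\LL(G)$.
We disprove this conjecture. For every $n$ and every prime $p\geq(7n)^{50}$
we exhibit a group of exponent $p$ and class $n$ for which $\Do(G)$ has order
of magnitude $np$, while $\LL(G)$ has order of magnitude $n^2p$. It follows
that the ratio $\LL(G)/\Do(G)$ is unbounded, and that for groups of prime
exponent its largest value is proportional to the nilpotency class.
\end{abstract}

\section{Introduction}

A theorem of Olson \cite{Olson} states that every sequence of
$1+\sum_{i=1}^r(p^{e_i}-1)$ elements of
$C_{p^{e_1}}\oplus\cdots\oplus C_{p^{e_r}}$ has a nonempty zero-sum
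subsequence, and that no smaller number has this property. The number in
question is the nilpotency index of the augmentation ideal of the group
algebra over $\F$. This link with the group algebra lies behind much of what
is known about zero-sum problems in $p$-groups.

For a nonabelian group $G$ the question can be asked in two ways. If the
chosen terms may be rearranged before they are multiplied, one is led to the
small Davenport constant $\mathsf d(G)$. If they must keep their order, one is
led to the \emph{ordered} (or \emph{strong}) \emph{Davenport constant}
$\Do(G)$, which goes back to Olson and White \cite{OlsonWhite}. Let $G$ be a
$p$-group, and let $\LL(G)$ be the Loewy length of $\F[G]$. A product
$(1-g_1)\cdots(1-g_\ell)$ with $\ell\geq\LL(G)$ vanishes in $\F[G]$, and
looking at the coefficient of the identity gives
\begin{equation}\label{eq:dimitrov}
\Do(G)\leq\LL(G).
\end{equation}
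This inequality is due to Dimitrov \cite{Dimitrov}, who conjectured that
$$\Do(G)=\LL(G)\qquad\text{for every finite $p$-group $G$};$$
see also \cite[Conjecture 1.4]{GJM2}. The conjecture would extend Olson's
theorem to all finite $p$-groups.

All the results on the conjecture that we know of support it. For abelian
groups it is Olson's theorem. Dimitrov verified it for the Heisenberg group of
order $p^3$ when $p\equiv3\pmod4$. Godara, Joshi and Mazumdar proved it for
large families of nonabelian groups of odd order \cite{GJM1} and for several
families of $2$-groups \cite{GJM2}. The unordered constant has also been
studied recently. Brescia and Mazumdar \cite{BM} determined it for split
metacyclic $p$-groups, and Volkmann \cite{Volkmann} showed that
$\mathsf d(G)+1=3p-2$ for the Heisenberg group of exponent $p$, whose Loewy
length is $4p-3$. That gap is caused by the freedom to rearrange terms, so it
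has no bearing on the conjecture.

We show that the conjecture is false, and that its two sides need not have the
same order of magnitude. For $1\leq n<p$, let
$$G_{p,n}=\F[t]/(t^n)\rtimes C_p,$$
where a generator of $C_p$ acts as multiplication by $1+t$. This group has
order $p^{n+1}$, exponent $p$ and class $n$, and it has an abelian subgroup of
index $p$. The group $G_{p,2}$ is the Heisenberg group. We prove the
following.

\begin{theorem}\label{theorem:main}
Let $n$ be a positive integer, let $p\geq(7n)^{50}$ be a prime, and let
$G=G_{p,n}$. Then
$$\Bigl(\Bigl\lfloor\frac{3n}{2}\Bigr\rfloor+1\Bigr)(p-1)+1
\leq\Do(G)\leq40np,$$
whereas
$$\LL(G)=\Bigl(\frac{n(n+1)}{2}+1\Bigr)(p-1)+1.$$
In particular:
\begin{enumerate}[label=\rm(\roman*)]
\item if $n\leq2$, then $\Do(G)=\LL(G)$;
\item if $n\geq79$, then $\Do(G)<\LL(G)$.
\end{enumerate}
\end{theorem}

Thus there is a counterexample for every sufficiently large prime. Part (i) is
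not new, and is included for comparison. We have not tried to optimize the
constants. The proof gives no information for small primes, and it does not
identify the smallest counterexample.

The starting point is an idea of Qu, Wang and Li \cite[Lemma 3.8]{QWL}, from
their work on the Erd\H{o}s--Ginzburg--Ziv constant. They cut a sequence into
blocks that are product-one in a quotient $C_p\oplus C_p$. If some block has
more than one product, the extra choice yields the subsequence they want. If
every block has a single product, the terms are forced to commute. We use a
quantitative form of this alternative at each term of the lower central series
(Lemma \ref{lemma:rigidity}). As the terms cannot be permuted here, the
different products of a block come from its different subsequences. A block
with few products is close to commutative, and lets us descend one step in the
series. A block with many products can be conjugated by the terms around it,
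and Weil's bound then shows that it acts on all the deeper steps at once
(Lemma \ref{lemma:character}). Hence each step costs a bounded multiple of $p$
terms, while \eqref{eq:dimitrov} charges $j(p-1)$ terms for the $j$th step.
The use of characters to cover a vector space by subsums is familiar from
\cite{ALM}, and the Cauchy--Schwarz argument in Lemma \ref{lemma:character} is
the usual one for bilinear exponential sums.

Section 2 fixes the notation. Section 3 contains the lemmas and the proof of
Theorem \ref{theorem:main}. In Section 4 we determine how large the ratio
$\LL(G)/\Do(G)$ can be for groups of prime exponent, and we pose some
problems.

\section{Notation and terminology}

For integers $a\leq b$ we write $[a,b]$ for the set of integers between $a$
and $b$. A \emph{sequence} over a group $G$ is a finite ordered list
$S=(g_1,\ldots,g_\ell)$ of elements of $G$. Its length is $|S|=\ell$, and its
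product is $\pi(S)=g_1\cdots g_\ell$. A \emph{subsequence} is given by a set of
positions, possibly empty, and keeps the order of $S$. We write $S\bd S'$ for
concatenation and $g^{[k]}$ for the sequence consisting of $k$ copies of $g$.
The sequence $S$ is \emph{ordered product-one free} if $\pi(U)\neq1$ for every
nonempty subsequence $U$. A \emph{subsum} of a sequence over an additive group
is the sum of a subsequence, the empty one included.

\begin{definition}
Let $G$ be a finite $p$-group.
\begin{itemize}
\item $\Do(G)$ is the least integer $\ell$ such that no sequence over $G$ of
length $\ell$ is ordered product-one free.
\item $\LL(G)$ is the least integer $\ell$ such that the $\ell$th power of the
augmentation ideal of $\F[G]$ is zero.
\end{itemize}
\end{definition}

From now on $p\geq5$ is a prime and $n\in[1,p-1]$. Put $R=\F[t]/(t^n)$ and
$\tau=1+t$, so that $\tau^p=1$. The group $G_{p,n}$ consists of the pairs
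$(f,a)\in R\times\F$, multiplied by the rule
$$(f,a)(f',a')=(f+\tau^af',\,a+a').$$
We identify $R$ with the subgroup $R\times\{0\}$. For a sequence $U$ over
$G_{p,n}$ we write $\pi(U)=(F(U),\sigma(U))$, and we call $U$ \emph{closed} if
$\sigma(U)=0$. Note that
\begin{equation}\label{eq:concat}
F(U\bd V)=F(U)+\tau^{\sigma(U)}F(V).
\end{equation}
In particular, $F$ is additive on concatenations of closed sequences.

Let $\theta(a)=1+\tau+\cdots+\tau^{a-1}$ for $a\geq0$. We have
$\theta(a+b)=\theta(a)+\tau^a\theta(b)$ and $\theta(p)=t^{p-1}=0$, so
$\theta(a)$ depends only on $a$ modulo $p$. Moreover,
$$\theta(a)\equiv a+\tbinom a2t\pmod{t^2}
\qquad\text{and}\qquad (z,1)^a=(\theta(a)z,a).$$
As $\theta(a)$ is a unit for $a\neq0$, each $g\in G_{p,n}\setminus R$ can be
written uniquely as $g=(z,1)^a$ with $z\in R$ and $a\in\F\setminus\{0\}$. We
put $a(g)=a$ and call $z(g)=z$ the \emph{label} of $g$. If
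$U=(g_1,\ldots,g_m)$ has no term in $R$, and $s_k=a(g_1)+\cdots+a(g_k)$ for
$k\in[0,m]$, then \eqref{eq:concat} gives
\begin{equation}\label{eq:product}
F(U)=\sum_{k=1}^m\bigl(\theta(s_k)-\theta(s_{k-1})\bigr)z(g_k).
\end{equation}

\begin{definition}
Let $l\in[0,n]$, and let $Z$ be a sequence over $G_{p,n}$ with no term in $R$.
An \emph{$l$-class} of $Z$ is the subsequence of all terms whose labels lie in
a given residue class modulo $t^l$. We call $Z$ \emph{$l$-uniform} if all its
terms lie in one $l$-class.
\end{definition}

The terms of an $l$-class have their images in a single cyclic subgroup of
$G_{p,n}/t^lR$, so they commute in that quotient.

\section{Auxiliary results and proof of Theorem \ref{theorem:main}}

We first compute the Loewy length. Let $\gamma_j(G)$ denote the $j$th term of
the lower central series of $G$.

\begin{lemma}[Jennings \cite{Jennings}]\label{lemma:jennings}
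If $G$ is a finite group of exponent $p$ and
$|\gamma_j(G)/\gamma_{j+1}(G)|=p^{d_j}$, then
$\LL(G)=1+(p-1)\sum_{j\geq1}jd_j$.
\end{lemma}

\begin{lemma}\label{lemma:loewy}
The group $G=G_{p,n}$ has exponent $p$ and class $n$, and
$$\LL(G)=\Bigl(\frac{n(n+1)}2+1\Bigr)(p-1)+1.$$
\end{lemma}

\begin{proof}
The subgroup $R$ has exponent $p$, and $(z,1)^p=(\theta(p)z,0)$ is the
identity. So $G$ has exponent $p$. Since $R$ is abelian, $G/R$ is cyclic and
$\tau-1=t$, we have $\gamma_j(G)=t^{j-1}R$ for $j\geq2$. Hence $d_1=2$ and
$d_2=\cdots=d_n=1$, and Lemma \ref{lemma:jennings} applies.
\end{proof}

We shall need four known results.

\begin{lemma}\label{lemma:known}
The following statements hold.
\begin{enumerate}[label=\rm(\roman*)]
\item {\rm(Cauchy--Davenport.)} If $A_1,\ldots,A_m$ are nonempty subsets of
$\F$, then $|A_1+\cdots+A_m|\geq\min\{p,\,1+\sum_k(|A_k|-1)\}$. In particular,
a sequence of $m$ nonzero elements of $\F$ has at least $\min\{p,m+1\}$
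subsums.
\item {\rm(Olson \cite{Olson}.)} Every sequence of $r(p-1)+1$ elements of
$\F^{\,r}$ has a nonempty subsequence with sum zero.
\item {\rm(Peng \cite{Peng}.)} Suppose that a sequence consists of at least
$2p-1$ nonzero elements of $\F^{\,2}$, and that each subgroup of order $p$
contains at most $p-1$ of its terms. Then every element of $\F^{\,2}$ is a
subsum.
\item {\rm(Weil; see \cite[Theorem 5.38]{LN}.)} If $P\in\F[x]$ and
$1\leq\deg P<p$, then
$$\Bigl|\sum_{s\in\F}e^{2\pi\mathrm iP(s)/p}\Bigr|\leq(\deg P-1)\sqrt p.$$
\end{enumerate}
\end{lemma}

The next lemma reduces the leading part of the products of a uniform sequence
to sums in $C_p\oplus C_p$.

\begin{lemma}\label{lemma:linear}
Let $l\in[0,n-1]$, let $Z$ be an $l$-uniform sequence, and let $w$ be the label
of one of its terms. For each term $g$ define $c(g)\in\F$ by
$z(g)\equiv w+c(g)t^l\pmod{t^{l+1}}$. Then every subsequence $U$ of $Z$
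satisfies
$$F(U)\equiv\theta(\sigma(U))\,w+t^l\sum_{g\text{ in }U}a(g)c(g)
\pmod{t^{l+1}}.$$
In particular, $F(U)\in t^lR$ if $U$ is closed.
\end{lemma}

\begin{proof}
Substitute for the labels in \eqref{eq:product}. The coefficients of $w$
telescope to $\theta(\sigma(U))$, and
$\theta(s_k)-\theta(s_{k-1})\equiv a(g_k)\pmod t$.
\end{proof}

We can now state our version of the alternative of Qu, Wang and Li. Either
nearly all terms of a block commute modulo $t^{l+1}R$, or the block has many
different products.

\begin{lemma}\label{lemma:rigidity}
Let $l\in[0,n-1]$ and $k\in[0,p-1]$. Let $Z$ be an $l$-uniform sequence with
$|Z|\geq2p-1$, and suppose that every $(l+1)$-class of $Z$ omits at least $k$
terms of $Z$. Then, for every $b\in\F$, the values $F(U)$, where $U$ runs over
the subsequences of $Z$ with $\sigma(U)=b$, meet at least $k+1$ residue classes
modulo $t^{l+1}$.
\end{lemma}

\begin{proof}
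Attach to each term $g$ the vector $(a(g),a(g)c(g))\in\F^{\,2}$. By Lemma
\ref{lemma:linear}, it is enough to show that these vectors have at least $k+1$
subsums on the line $\{b\}\times\F$. None of the vectors lies in
$\{0\}\times\F$. Two of them span the same subgroup if and only if the
corresponding terms lie in the same $(l+1)$-class.

If every $(l+1)$-class has at most $p-1$ terms, then all of $\F^{\,2}$ consists
of subsums by Lemma \ref{lemma:known} (iii), and we are done.

Otherwise some subgroup $H\neq\{0\}\times\F$ of order $p$ contains at least $p$
of the vectors. By Lemma \ref{lemma:known} (i), their subsums fill $H$. At
least $k$ vectors lie outside $H$, and by the same lemma the subsums of these
meet at least $k+1$ cosets of $H$. Therefore $k+1$ whole cosets of $H$ consist
of subsums. Each of them meets $\{b\}\times\F$.
\end{proof}

The following lemma is the heart of the proof. It shows that a block with many
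products at one level is well distributed at every deeper level.

\begin{lemma}\label{lemma:character}
Let $l\in[0,n-1]$ and $u\in[1,p-1]$. Let $W$ be an $l$-uniform sequence with
$|W|\geq2p+2u$, and suppose that every $(l+1)$-class of $W$ omits at least $3u$
terms of $W$. Then there is a random nonempty closed subsequence $X$ of $W$
such that
$$\bigl|\mathbb E\,\psi(F(X))\bigr|^2\leq
\frac{p^2}{u^2}\Bigl(\frac1u+\frac n{\sqrt p}\Bigr)$$
for every additive character $\psi$ of $R$ that is nontrivial on $t^{l+1}R$.
\end{lemma}

\begin{proof}
Write $W=A\bd Z\bd B$ with $|A|=|B|=u$. By Lemma \ref{lemma:known} (i), the map
$\sigma$ takes more than $u$ values on the subsequences of $A$, and likewise on
those of $B$. By the pigeonhole principle, there are $b\in\F$ and a set
$I\subseteq\F$ with
$$|I|\geq u^2/p$$
such that for each $s\in I$ we can fix subsequences $A_s$ of $A$ and $B_s$ of
$B$ with $\sigma(A_s)=s$ and $\sigma(B_s)=-b-s$.

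We have $|Z|\geq2p$, and every $(l+1)$-class of $Z$ omits at least $u$ terms of
$Z$. Lemma \ref{lemma:rigidity} provides $u+1$ subsequences of $Z$ with
$\sigma=b$ whose values of $F$ are pairwise incongruent modulo $t^{l+1}$. At
most one of them is empty. Let $U_1,\ldots,U_u$ be nonempty ones among them,
and put $f_k=F(U_k)$.

Choose $s\in I$ and $k\in[1,u]$ uniformly and independently, and let
$X=A_s\bd U_k\bd B_s$. Then $X$ is nonempty and closed, and by
\eqref{eq:concat},
$$F(X)=\bigl(F(A_s)+\tau^{s+b}F(B_s)\bigr)+\tau^sf_k.$$
The first summand does not depend on $k$. The triangle inequality and the
Cauchy--Schwarz inequality therefore give
\begin{equation}\label{eq:cs}
\bigl|\mathbb E\,\psi(F(X))\bigr|^2
\leq\frac1{|I|}\sum_{s\in\F}\Bigl|\frac1u\sum_{k=1}^u\psi(\tau^sf_k)\Bigr|^2
=\frac1{|I|u^2}\sum_{k,k'=1}^u\ \sum_{s\in\F}
\psi\bigl(\tau^s(f_k-f_{k'})\bigr),
\end{equation}
where we have extended the range of $s$ from $I$ to $\F$.

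Write $\psi(f)=e^{2\pi\mathrm i\xi(f)/p}$ with $\xi:R\to\F$ linear, and let $h$
be the largest integer with $\xi(t^h)\neq0$. By hypothesis,
$l+1\leq h\leq n-1$. Let $k\neq k'$, put $f=f_k-f_{k'}$, and let $t^v$ be the
highest power of $t$ dividing $f$. Then $v\leq l$. We have $\xi(t^rf)=0$ for
$r>h-v$, and $\xi(t^{h-v}f)\neq0$. Hence
$$\xi(\tau^sf)=\sum_{r=0}^{n-1}\binom sr\xi(t^rf)$$
is a polynomial in $s$ of degree $h-v\in[1,n-1]$. By Lemma \ref{lemma:known}
(iv), the inner sum on the right of \eqref{eq:cs} has absolute value at most
$n\sqrt p$. For $k=k'$ that sum equals $p$. So the right side of \eqref{eq:cs}
is at most $|I|^{-1}(p/u+n\sqrt p)$, and the lemma follows from
$|I|\geq u^2/p$.
\end{proof}

The last lemma gives the lower bound. It repeats, on pairs of consecutive
levels, the construction with an anisotropic quadratic form that is known for
the Heisenberg group \cite{Dimitrov,GJM1}.

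\begin{lemma}\label{lemma:lower}
We have $\Do(G_{p,n})\geq(\lfloor3n/2\rfloor+1)(p-1)+1$.
\end{lemma}

\begin{proof}
Let $\chi$ be the quadratic character of $\F$. The sum
$\sum_x\chi(1-x^2)=-\chi(-1)$ has $p-2\geq3$ nonzero terms, so one of them
equals $-1$. Hence there is $\lambda\in\F$ such that
$-\lambda(\lambda+2)=1-(\lambda+1)^2$ is a nonsquare.

Put $m=\lfloor3n/2\rfloor$. Let $\delta_1,\ldots,\delta_m$ be the list formed
by the triples $t^{2j},t^{2j},\lambda t^{2j}$ for $0\leq j<\lfloor n/2\rfloor$,
in increasing order of $j$, followed by $t^{n-1}$ if $n$ is odd. Choose
$z_0,\ldots,z_m\in R$ with $z_{k-1}-z_k=\delta_k$, and let
$$S=(z_0,1)^{[p-1]}\bd(z_1,1)^{[p-1]}\bd\ldots\bd(z_m,1)^{[p-1]}.$$
Suppose that a subsequence with $x_k$ copies of $(z_k,1)$ has product one, and
put $s_k=x_0+\cdots+x_{k-1}\in\F$. Then $s_{m+1}=0$, and summation by parts in
\eqref{eq:product} gives
\begin{equation}\label{eq:abel}
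\sum_{k=1}^m\theta(s_k)\delta_k=0.
\end{equation}
If $n\geq2$, the coefficients of $1$ and $t$ in \eqref{eq:abel} yield
$$s_1+s_2+\lambda s_3=0\qquad\text{and}\qquad s_1^2+s_2^2+\lambda s_3^2=0.$$
Hence $(s_1-s_2)^2=-\lambda(\lambda+2)s_3^2$, which forces $s_1=s_2=s_3=0$.
Since $\theta(0)=0$, the first triple drops out of \eqref{eq:abel}, and the
same argument applies to each later triple in turn. If $n$ is odd, the
coefficient of $t^{n-1}$ finally gives $s_m=0$. Thus all $s_k$ vanish, and so
do all $x_k\in[0,p-1]$. Therefore $S$ is ordered product-one free.
\end{proof}

We now have everything needed for the main theorem.

\bigskip

\noindent{\bf Proof of Theorem \ref{theorem:main}.}
Lemmas \ref{lemma:loewy} and \ref{lemma:lower} give the value of $\LL(G)$ and
the lower bound for $\Do(G)$. These coincide for $n\leq2$, so (i) follows from
\eqref{eq:dimitrov}. For $n\geq79$ we have
$$\LL(G)-40np=p\Bigl(1+\frac{n(n-79)}2\Bigr)-\frac{n(n+1)}2>0,$$
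so (ii) will follow from the upper bound $\Do(G)\leq40np$.

Suppose, for a contradiction, that $S$ is an ordered product-one free sequence
of length $40np$. Put
$$u=\Bigl\lfloor\frac p{70n^2}\Bigr\rfloor\qquad\text{and}\qquad
\kappa=p-2u.$$
Then $34p/35\leq\kappa\leq p-1$. Since $p\geq(7n)^{50}$, we also have
$u\geq p/(71n^2)\geq\sqrt p$, and hence
\begin{equation}\label{eq:saving}
\frac{p^2}{u^2}\Bigl(\frac1u+\frac n{\sqrt p}\Bigr)
\leq\frac{2\cdot71^2n^5}{\sqrt p}\leq\frac{(7n)^5}{\sqrt p}\leq p^{-2/5}.
\end{equation}

\medskip
\noindent\textbf{Step 1. The blocks.}

By Lemma \ref{lemma:known} (ii), at most $n(p-1)$ terms of $S$ lie in $R$.
Take $39np$ of the other terms, and cut them into $13n$ consecutive
\emph{blocks} of length $3p$.

For a block $W$, put $W_0=W$, and for $l\in[0,n-1]$ let $W_{l+1}$ be a longest
$(l+1)$-class of $W_l$. Thus $W_l$ is $l$-uniform. The terms of $W_n$ lie in
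one cyclic group of order $p$, so $|W_n|\leq p-1$ by Lemma \ref{lemma:known}
(ii). Define
$$m_l(W)=\min\{\kappa,\,3p-|W_l|\}\qquad\text{and}\qquad
r_l(W)=m_{l+1}(W)-m_l(W).$$
Then $m_0(W)=0$ and $m_n(W)=\kappa$. So the numbers
$r_0(W),\ldots,r_{n-1}(W)$ are nonnegative and have sum $\kappa$. If
$r_l(W)>0$, then $m_l(W)=3p-|W_l|<\kappa$ and $r_l(W)\leq|W_l|-|W_{l+1}|$.
Hence, whenever $r_l(W)>0$,
\begin{equation}\label{eq:block}
|W_l|>2p+2u,\ \text{and every $(l+1)$-class of $W_l$ omits at least
$r_l(W)$ terms.}
\end{equation}
We call $W$ \emph{rich at level $l$} if $r_l(W)\geq3u$.

\medskip
\noindent\textbf{Step 2. The choice of a level.}

The function $l\mapsto\sum_Wm_l(W)-13\kappa l$ on $[0,n]$ vanishes at both $0$
and $n$. So it attains its minimum at some $i\in[0,n-1]$, and
\begin{equation}\label{eq:level}
\sum_W\ \sum_{l=i}^{i+k-1}r_l(W)\geq13\kappa k
\qquad\text{for every }k\in[1,n-i].
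\end{equation}
Let $\mathcal A_k$ be the set of blocks that are rich at some level in
$[i,i+k-1]$. Then $\mathcal A_1\subseteq\mathcal A_2\subseteq\cdots$. The pairs
$(W,l)$ for which $W$ is not rich at level $l$ contribute less than
$13n\cdot n\cdot3u<0.6p<\kappa$ to \eqref{eq:level}. Each block contributes at
most $\kappa$. It follows that $|\mathcal A_k|>13k-1$, that is,
$$|\mathcal A_k|\geq13k.$$
For $k=1$ we also obtain
$$\sum_{W\in\mathcal A_1}r_i(W)>13\kappa-0.6p>12p.$$
Let $\mathcal B$ consist of $\lceil|\mathcal A_1|/12\rceil$ blocks of
$\mathcal A_1$ with the largest values of $r_i(W)$. Then
\begin{equation}\label{eq:reserve}
\sum_{W\in\mathcal B}r_i(W)>p.
\end{equation}
Since $|\mathcal B|\leq(|\mathcal A_k|+11)/12$, we have
\begin{equation}\label{eq:count}
|\mathcal A_k\setminus\mathcal B|\geq\frac{11}{12}(13k-1)\geq11k
\qquad\text{for every }k\in[1,n-i].
\end{equation}

\medskip
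\noindent\textbf{Step 3. A random closed subsequence.}

Let $W\in\mathcal B$. By \eqref{eq:block} and Lemmas \ref{lemma:linear} and
\ref{lemma:rigidity}, the values of $F$ on the closed subsequences of $W_i$ lie
in $t^iR$ and meet at least $r_i(W)+1$ elements of $t^iR/t^{i+1}R\cong\F$. By
\eqref{eq:reserve} and Lemma \ref{lemma:known} (i), for each
$x\in t^iR/t^{i+1}R$ we can fix one closed subsequence of $W_i$ for each
$W\in\mathcal B$, in such a way that their values of $F$ add up to an element
$y_x$ of the coset $x$. Choose $x$ uniformly at random.

Next let $W\in\mathcal A_{n-i}\setminus\mathcal B$, and let $l(W)$ be the least
level $l\geq i$ at which $W$ is rich. By \eqref{eq:block}, Lemma
\ref{lemma:character} applies to $W_{l(W)}$ and gives a random nonempty closed
subsequence $X_W$. By Lemma \ref{lemma:linear}, $F(X_W)\in t^iR$. By
\eqref{eq:saving},
\begin{equation}\label{eq:each}
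\bigl|\mathbb E\,\psi(F(X_W))\bigr|\leq p^{-1/5}
\end{equation}
for every character $\psi$ of $t^iR$ that is nontrivial on $t^{l(W)+1}R$; here
we use that $\psi$ extends to a character of $R$.

Make all these choices independently, and let $X$ be the subsequence of $S$
formed by the chosen pieces. It is nonempty, because
$\mathcal A_1\setminus\mathcal B\neq\emptyset$ by \eqref{eq:count}. The pieces
are closed and lie in different blocks. So $X$ is closed, and \eqref{eq:concat}
gives
$$F(X)=y_x+\sum_{W\in\mathcal A_{n-i}\setminus\mathcal B}F(X_W)\in t^iR.$$

\medskip
\noindent\textbf{Step 4. The character sum.}

Let $\psi$ be a nontrivial character of $t^iR$. There is a unique
$k\in[0,n-i-1]$ such that $\psi$ is nontrivial on $t^{i+k}R$ and trivial on
$t^{i+k+1}R$.

If $k=0$, then $\mathbb E\,\psi(y_x)=0$, and so $\mathbb E\,\psi(F(X))=0$ by
independence.

If $k\geq1$, then every $W\in\mathcal A_k\setminus\mathcal B$ satisfies
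$l(W)+1\leq i+k$, so \eqref{eq:each} holds for $W$. By \eqref{eq:count} and
independence,
$$\bigl|\mathbb E\,\psi(F(X))\bigr|\leq p^{-11k/5}.$$
At most $p^{k+1}\leq p^{2k}$ characters have a given value of $k\geq1$. Fourier
inversion on $t^iR$ now yields
$$p^{n-i}\,\mathbb P\bigl(F(X)=0\bigr)=\sum_\psi\mathbb E\,\psi(F(X))
\geq1-\sum_{k\geq1}p^{-k/5}>0.$$
Thus some outcome $X$ is a nonempty subsequence of $S$ with $F(X)=0$ and
$\sigma(X)=0$. Its product is the identity, which is a contradiction. \qed

\section{Further consequences and problems}

We begin with the first counterexample that the theorem provides.

\begin{example}
Let $p\geq553^{50}$ be a prime. The metabelian group $G=G_{p,79}$ has order
$p^{80}$, and
$$\Do(G)\leq3160p<3161(p-1)+1=\LL(G).$$
\end{example}

For groups of prime exponent, the nilpotency class limits the extent to which
the conjecture can fail. Our examples reach this limit up to a constant
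factor.

\begin{proposition}\label{proposition:ratio}
Let $n$ be a positive integer.
\begin{enumerate}[label=\rm(\roman*)]
\item Every finite group $G$ of exponent $p$ and class $n$ satisfies
$\LL(G)\leq n\,\Do(G)$.
\item For every prime $p\geq(7n)^{50}$, some group $G$ of exponent $p$ and
class $n$ satisfies $\LL(G)\geq\frac n{80}\,\Do(G)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Let $|G|=p^N$. Take a composition series $G=H_0>H_1>\cdots>H_N=1$, and
choose $g_j\in H_{j-1}\setminus H_j$. Suppose that
$g_1^{x_1}\cdots g_N^{x_N}=1$ with all $x_j\in[0,p-1]$. Reducing successively
modulo $H_1,H_2,\ldots$ shows that $x_1=\cdots=x_N=0$. Hence
$g_1^{[p-1]}\bd\ldots\bd g_N^{[p-1]}$ is ordered product-one free, and
$\Do(G)\geq N(p-1)+1$. On the other hand, Lemma \ref{lemma:jennings} gives
$\LL(G)\leq nN(p-1)+1$.

(ii) For $G=G_{p,n}$ we have $\LL(G)\geq\frac12n(n+1)(p-1)\geq\frac12n^2p$, and
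$\Do(G)\leq40np$ by Theorem \ref{theorem:main}.
\end{proof}

Because the bound on $p$ is polynomial in $n$, the two invariants can even
differ by a power.

\begin{corollary}
There is a constant $c>0$ such that $\LL(G)\geq c\,\Do(G)^{52/51}$ for a family
of groups $G$ of prime power order in which $\Do(G)$ is unbounded.
\end{corollary}

\begin{proof}
For each $n$, Bertrand's postulate gives a prime $p$ with
$(7n)^{50}\leq p\leq2(7n)^{50}$. For $G=G_{p,n}$, Theorem \ref{theorem:main}
gives $p\leq\Do(G)\leq80\cdot7^{50}n^{51}$, and the proof of Proposition
\ref{proposition:ratio} (ii) gives $\LL(G)\geq\frac n{80}\Do(G)$.
\end{proof}

The lower bound of Lemma \ref{lemma:lower} is smaller than $\LL(G_{p,n})$ for
every $n\geq3$. A positive answer to the next question would therefore give
counterexamples of order $p^4$.

\begin{problem}
Is $\Do(G_{p,n})=(\lfloor3n/2\rfloor+1)(p-1)+1$ when $p$ is large in terms of
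$n$?
\end{problem}

Our argument relies on Weil's bound, which requires $p$ to be large compared
with the class, and its gain over \eqref{eq:dimitrov} appears only when the
class is large. This leaves the following cases of the conjecture undecided.

\begin{problem}
Does $\Do(G)=\LL(G)$ hold for all finite $2$-groups? Does it hold for all
finite $p$-groups of class two?
\end{problem}

\end{document}
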